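# Assembling Lie algebras from lieons over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vinogradov proved that every Lie algebra over $\mathbb R$, or over an algebraically closed field of characteristic zero, can be assembled from two elementary types of Lie algebra by repeatedly adding compatible brackets. We extend this theorem to algebraically closed fields of every characteristic, to real closed fields, and to fields of characteristic zero and cohomological dimension at most one. In characteristic zero we reduce the number of steps from linear to logarithmic in the dimension. We show that the conjectured extension to all fields of characteristic zero fails over every number field and every $p$-adic field. Over any field, however, every Lie algebra can be assembled in at most 18 steps after an abelian factor is added.

## 1. Introduction

Lie algebras and their modules are finite-dimensional. Two Lie brackets on one vector space are *compatible* if their sum is a Lie bracket. A *lieon* is the direct product of an abelian Lie algebra with either the nonabelian 2-dimensional Lie algebra or the 3-dimensional Heisenberg algebra.

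Define the *height* $h$ as follows. Lieons and the zero bracket have height $0$. A bracket has height at most $j+1$ if it is a finite sum of pairwise compatible brackets of height at most $j$. Thus $h(\mathfrak g)$ is the least number of steps needed to assemble $\mathfrak g$ from lieons, and $h(\mathfrak g)=\infty$ if this is impossible.

### Previous results

The main theorem of Vinogradov [V1, V2] says that $h(\mathfrak g)<\infty$ over $\mathbb R$ and over algebraically closed fields of characteristic zero. His estimate for the number of steps is $\dim\mathfrak g+\mathrm{const}$. He also assembled solvable algebras over general fields, and the standard classical algebras in at most four steps. I know of no later improvement.

In [V1, §10] he conjectured that the theorem holds over every field of characteristic zero. He also asked what happens in positive characteristic, and whether the number of steps has a universal bound.

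### New results

Write $\operatorname{cd}k$ for the cohomological dimension of a field $k$. In characteristic zero, $\operatorname{cd}k\le1$ means that every finite extension of $k$ has trivial Brauer group [S, II.3]. Examples are $\mathbb C$, $\mathbb C(t)$, $\mathbb C((t))$ and $\mathbb Q^{\rm ab}$.

**Theorem A.** *Let $\mathfrak g$ be a Lie algebra of dimension $n\ge1$ over $k$.*

1. *If $k$ is real closed, or if $\operatorname{char}k=0$ and $\operatorname{cd}k\le1$, then $h(\mathfrak g)\le2\lceil\log_2n\rceil+3$.*
2. *If $k$ is algebraically closed of positive characteristic, then $h(\mathfrak g)\le2n$.*

**Theorem B.** *For every Lie algebra $\mathfrak g$ over any field $k$, there is an $m$ such that*
$$h(\mathfrak g\times k^m)\le18,$$
*where $k^m$ is abelian. In positive characteristic, 18 can be replaced by 13.*

The abelian factor cannot be omitted in general.

**Theorem C.** *Let $k$ be a finite extension of $\mathbb Q_p$, or a Hilbertian field of characteristic zero with $\operatorname{cd}k>1$. There are perfect Lie algebras $\mathfrak g$ over $k$, of arbitrarily large dimension, with the following property: whenever $\mathfrak g$ is a sum of pairwise compatible Lie brackets, one summand is isomorphic to $\mathfrak g$. In particular, $h(\mathfrak g)=\infty$.*

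So Vinogradov's conjecture fails over every number field. It cannot be repaired by replacing the two basic algebras with any other finite list. Theorems A and C together give the following.

**Corollary.** *Over a Hilbertian field $k$ of characteristic zero, all Lie algebras can be assembled from lieons if and only if $\operatorname{cd}k\le1$. Among local fields of characteristic zero, this holds exactly for $\mathbb R$ and $\mathbb C$.*

I do not settle whether the height over $\mathbb C$ is bounded when no abelian factor is allowed.

### Borrowed ideas

Lemma 2.2(a),(b) and the removal of two-step nilpotent summands come from [V1]. Compatible brackets arising from two complementary subalgebras, or from a cyclic grading, are known [GS, P]. Lemma 4.3 is a finite-dimensional variant of the realization of Lie algebras by formal vector fields [B]. The pencil of commutative algebras in §4 is a variant of one in [OS, §1].

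Section 5 uses sheaves of Lie algebras with vanishing cohomology, as in the geometric theory of the Yang–Baxter equation [A]. It also uses the fixed-point-ratio argument of Guralnick and Thompson [GT].

## 2. Elementary decompositions

For an $\mathfrak h$-module $W$, the notation $\mathfrak h\ltimes W$ means the semidirect product in which $W$ is abelian.

The Jacobi identity is quadratic in the bracket. Hence all linear combinations of pairwise compatible brackets are Lie brackets. Multiplying a bracket by a nonzero scalar preserves its isomorphism class. We will often use the following consequence.

> **Three-term rule.** If $\mu=\mu'+\mu''$ and all three are Lie brackets, then the height of each is at most one more than the maximum of the other two heights.

**Lemma 2.1.** *If a Lie bracket on a $\mathbb Z$-graded vector space is the sum of two homogeneous components of different degrees, then both components are Lie brackets.*

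*Proof.* Let the degrees be $a\ne b$. The Jacobi expression has components of the distinct degrees $2a$, $a+b$ and $2b$, and they vanish separately. ∎

Suppose that $\mathfrak g$ is the vector space direct sum of subalgebras $\mathfrak a$ and $\mathfrak b$. Giving them degrees $0$ and $1$ yields a decomposition into compatible brackets
$$\mathfrak g=(\mathfrak a\ltimes\mathfrak g/\mathfrak a)+(\mathfrak b\ltimes\mathfrak g/\mathfrak b).\tag{1}$$
If $\mathfrak b$ is an ideal, the second summand is the product of $\mathfrak b$ and an abelian algebra.

**Lemma 2.2.** *Over any field:*

*(a) A Lie algebra whose derived algebra is central has height at most 1. We call such an algebra two-step nilpotent.*

*(b) If $\mathfrak a$ is abelian, then $h(\mathfrak a\ltimes W)\le2$, and $h(\mathfrak a\ltimes W)\le1$ if $\dim\mathfrak a=1$. A solvable algebra of dimension $n$ has height at most $n$.*

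*(c) The algebras $\mathfrak{gl}(W)$ and $\mathfrak{aff}(W)=\mathfrak{gl}(W)\ltimes W$ have height at most 3.*

*Proof.* (a) Write the space as $U\oplus Z$, where $Z$ is the centre. All alternating maps $U\times U\to Z$ are Lie brackets. Those with a single structure constant are lieons.

(b) The bracket of $ke\ltimes W$ depends linearly on the operator by which $e$ acts, and matrix units give lieons. For general abelian $\mathfrak a$, first separate the actions of the vectors in a basis of $\mathfrak a$. These summands are compatible because the operators commute. For a solvable algebra, apply (1) to an ideal of codimension one and a complementary line, and use induction.

(c) On rectangular matrices of a fixed size, $xCy-yCx$ is a Lie bracket that depends linearly on $C$. Both algebras have this form, on $N\times N$ or $N\times(N+1)$ matrices, with $C=\sum_{i\le N}E_{ii}$. For $C=E_{ii}$, the matrix units other than $E_{ii}$ span a two-step nilpotent ideal of codimension one. This summand has height at most 2, by (1), (a) and (b). ∎

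## 3. Proof of Theorem A

**Lemma 3.1.** *In characteristic zero, a solvable Lie algebra of dimension $n\geq1$ has height at most $2\lceil\log_2n\rceil+2$.*

*Proof.* Consider a Lie algebra $\mathfrak h$, an ideal $\mathfrak n$ with $\mathfrak h/\mathfrak n$ abelian, and an $\mathfrak h$-module $W$. Put
$$\mathfrak n^1=\mathfrak n,\quad\mathfrak n^{i+1}=[\mathfrak n,\mathfrak n^i],\qquad W_0=W,\quad W_{i+1}=\mathfrak nW_i.$$
We prove by induction on $j$ that
$$\mathfrak n^{2^j}=0\ \text{ and }\ W_{2^j}=0\quad\Longrightarrow\quad h(\mathfrak h\ltimes W)\le2j+2.$$
For $j=0$ this is Lemma 2.2(b). Let $j\ge1$ and $b=2^{j-1}$.

Choose a complement $U$ to $W_b$ in $W$, and remove the component $\mathfrak h\times U\to W_b$ from the bracket. This component is two-step nilpotent. What remains is $\mathfrak h\ltimes W'$, where $W'=W_b\oplus W/W_b$ satisfies $W'_b=0$.

The ideal $I=\mathfrak n^b$ is abelian and acts trivially on $W'$. Choose a complement $U'$ to $I$ in $\mathfrak h$, and remove the two-step nilpotent component $U'\times U'\to I$. What remains is $(\mathfrak h/I)\ltimes(I\oplus W')$. This satisfies the hypothesis for $j-1$, with the ideal $\mathfrak n/I$. Each removal costs one step, so the induction is complete.

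Apply the result with $W=0$ and $\mathfrak n=[\mathfrak h,\mathfrak h]$. This ideal is nilpotent of dimension less than $n$, so $\mathfrak n^n=0$. ∎

### Characteristic zero and $\operatorname{cd}k\le1$

Let $\mathfrak s$ be a Levi subalgebra of $\mathfrak g$ and $\mathfrak r$ its radical. By Steinberg's theorem [S, III.2], every semisimple $k$-group has a Borel subgroup defined over $k$. Hence $\mathfrak s=\mathfrak b\oplus\mathfrak u^-$, where $\mathfrak b$ is a Borel subalgebra and $\mathfrak u^-$ is the nilradical of an opposite one.

Apply (1) to $\mathfrak g=(\mathfrak b+\mathfrak r)\oplus\mathfrak u^-$. Both summands are solvable, so Lemma 3.1 gives the bound.

### Real closed fields

**Lemma 3.2.** *Let $\mathfrak k$ be a real Lie algebra with $\dim\mathfrak k\le2^j$, and let $W$ be a module. If $\mathfrak k$ preserves inner products on $\mathfrak k$ and on $W$, then $h(\mathfrak k\ltimes W)\le2j+2$.*

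*Proof.* The case $j=0$ is Lemma 2.2(b). Otherwise, let $\theta$ be a Chevalley involution of the compact algebra $\mathfrak k$, acting as $-1$ on a maximal abelian subalgebra $\mathfrak t$. Denote its $+1$ and $-1$ eigenspaces by $\mathfrak k_0$ and $\mathfrak k_1$. Then $\mathfrak k_0+i\mathfrak k_1$ is a split real form with Cartan subalgebra $i\mathfrak t$. The dimension of $\mathfrak k_0$ is the number of positive roots, so it is at most $2^{j-1}$.

We claim that $W$ has an involution $J$ with $JxJ=\theta(x)$ on $W$ for all $x\in\mathfrak k$. We may assume that $W$ is irreducible. Then either $W$ is the real module underlying an irreducible complex module $U$, or $U=W\otimes\mathbb C$ is irreducible.

The weights of $U$ are real on $i\mathfrak t$. By highest weight theory, $U$ has a real form stable under $\mathfrak k_0+i\mathfrak k_1$. Conjugation $J$ with respect to this form satisfies $JxJ=\theta(x)$, which settles the first case. In the second case, $W$ and $JW$ are both $\mathfrak k$-stable real forms of $U$. Schur's lemma gives $JW=zW$ with $|z|=1$, and $z^{-1}J$ is the required involution.

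Thus $\mathfrak k\ltimes W$ is $\mathbb Z/2$-graded, with $W=W^+\oplus W^-$. By Lemma 2.1, removing the brackets between odd elements leaves a Lie bracket. Next remove the component $\mathfrak k_1\times W^+\to W^-$. Both removed components are two-step nilpotent. What remains is $\mathfrak k_0\ltimes(\mathfrak k_1\oplus W)$, and induction applies. ∎

Now let $k=\mathbb R$, and take an Iwasawa decomposition $\mathfrak s=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ of a Levi subalgebra. By the unitary trick, $\mathfrak k$ preserves an inner product on the $\mathfrak s$-module $\mathfrak g$. Apply (1) to
$$\mathfrak g=\mathfrak k\oplus(\mathfrak a+\mathfrak n+\mathfrak r).$$
Lemmas 3.1 and 3.2 give the bound.

In any sum of pairwise compatible brackets, we may keep a basis of their span and rescale its members. So at most $n^3$ summands are needed at each step. For fixed $n$, the assertion is therefore a first-order sentence. By Tarski's theorem it holds over every real closed field.

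### Algebraically closed fields of characteristic $p$

Choose a Cartan subalgebra $\mathfrak c$. The generalized weight space decomposition $\mathfrak g=\bigoplus\mathfrak g_\alpha$ satisfies $\mathfrak g_0=\mathfrak c$ and $[\mathfrak g_\alpha,\mathfrak g_\beta]\subset\mathfrak g_{\alpha+\beta}$ [J, Chs. II–III]. The weights are functions $\mathfrak c\to k$. They generate an additive group isomorphic to $\mathbb F_p^r$, with $r\le n$. Let $a_j(\alpha)\in\{0,\dots,p-1\}$ represent the $j$-th coordinate of $\alpha$.

Grade the vector space by $a_1$. The bracket has components of degrees $0$ and $-p$, and both are Lie brackets by Lemma 2.1. The second is nilpotent, since every homogeneous element acts with negative degree. The first is still $\mathbb F_p^r$-graded, so we can split it in the same way using $a_2$, and so on.

After $r$ steps, the remaining bracket is graded by $a_1+\dots+a_r\ge0$, with degree zero part $\mathfrak c$. It is therefore solvable. Lemma 2.2(b) gives $h(\mathfrak g)\le r+n\le2n$. This completes the proof of Theorem A. ∎

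## 4. Proof of Theorem B

Put $h^*(\mathfrak g)=\min_m h(\mathfrak g\times k^m)$. Adding an abelian factor does not increase $h$, so the three-term rule also holds for $h^*$.

**Lemma 4.1.** *For every $\mathfrak h$-module $W$ and every integer $c\ge3$, if one of $h^*(\mathfrak h)$ and $h^*(\mathfrak h\ltimes W)$ is at most $c$, then the other is at most $c+4$.*

*Proof.* Let $\rho:\mathfrak h\to\mathfrak l$ be a homomorphism with $h(\mathfrak l)\le3$. Write $|\mathfrak l|$ for the $\mathfrak h$-module given by $\operatorname{ad}\circ\rho$. The ideal $\mathfrak l$ of $\mathfrak h\times\mathfrak l$ has two complementary subalgebras, namely $\mathfrak h$ and the graph of $\rho$.

By (1), the algebra $\mathfrak h\times\mathfrak l$ differs by a bracket of height at most 3 from each of $\mathfrak h\times k^{\dim\mathfrak l}$ and $\mathfrak h\ltimes|\mathfrak l|$. So passing between $\mathfrak h$ and $\mathfrak h\ltimes|\mathfrak l|$, in either direction, raises a bound $c\ge3$ on $h^*$ by at most 2.

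Apply this to the two homomorphisms
$$\mathfrak h\to\mathfrak{gl}(W)\subset\mathfrak{aff}(W),\qquad\mathfrak h\ltimes W\to\mathfrak h\to\mathfrak{gl}(W).$$
Both produce the algebra $\mathfrak h\ltimes(W\oplus\operatorname{End}W)$. ∎

Call a Lie algebra $\mathfrak p$ *affine* if it has a representation $x\mapsto L_x$ on its own underlying space such that $[x,y]=L_xy-L_yx$. Equivalently, it admits a left-symmetric product. If $\mathfrak p$ is affine, so is every $\mathfrak p\ltimes W$: put $L_{(x,v)}(y,w)=(L_xy,xw)$.

**Lemma 4.2.** *If $\mathfrak p$ is affine, then $h^*(\mathfrak p)\le8$.*

*Proof.* The map $x\mapsto(L_x,x)$ embeds $\mathfrak p$ in $\mathfrak{aff}(\mathfrak p)$ as a subalgebra complementary to $\mathfrak{gl}(\mathfrak p)$. In the resulting decomposition (1), the summand belonging to $\mathfrak{gl}(\mathfrak p)$ is again isomorphic to $\mathfrak{aff}(\mathfrak p)$. The other summand has the form $\mathfrak p\ltimes W$. It has height at most 4, by Lemma 2.2(c) and the three-term rule. Now apply Lemma 4.1. ∎

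**Lemma 4.3.** *Suppose that $\operatorname{char}k>0$, or that $\mathfrak h$ is solvable and $k$ is algebraically closed of characteristic zero. Then $\mathfrak h$ embeds in an affine Lie algebra $\mathfrak p$ as a complement to an affine subalgebra $\mathfrak p_0$.*

*Proof.* Let $\eta_1,\dots,\eta_n$ be commuting derivations of a commutative algebra $R$ that are linearly independent over $R$. On $\bigoplus R\eta_i$, put
$$L_X\Big(\sum g_i\eta_i\Big)=\sum X(g_i)\eta_i.\tag{2}$$
Then $[L_X,L_Y]=L_{[X,Y]}$ and $[X,Y]=L_XY-L_YX$. So every finite-dimensional subspace closed under (2) is an affine Lie algebra. Let $n=\dim\mathfrak h$.

*Characteristic $p>0$.* By Iwasawa's theorem [J, Ch. VI], $\mathfrak h$ has a faithful module $U$. Let $u_1,\dots,u_N$ be linear coordinates on $\operatorname{End}U$. The vector fields $\xi_x(u)=-x(1+u)$ define a homomorphism
$$\xi:\mathfrak h\to\operatorname{Der}R,\qquad R=k[u_1,\dots,u_N]/(u_1^p,\dots,u_N^p).$$
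The ring $R$ is local, with maximal ideal $\mathfrak m$, and $\xi$ is injective modulo $\mathfrak m$. Thus $\mathfrak p=R\,\xi(\mathfrak h)$ is a Lie algebra and a free $R$-module of rank $n$.

After renumbering the coordinates, row reduction gives an $R$-basis of $\mathfrak p$ of the form
$$\eta_i=\partial_i+\sum_{j>n}a_{ij}\partial_j\qquad(1\le i\le n).$$
The commutator $[\eta_i,\eta_j]$ lies in $\mathfrak p$ and has no components along $\partial_1,\dots,\partial_n$, so it is zero. Both $\mathfrak p$ and $\mathfrak p_0=\mathfrak m\mathfrak p$ are closed under (2), and $\mathfrak p=\xi(\mathfrak h)\oplus\mathfrak p_0$.

*Solvable algebras in characteristic zero.* We first recall Malcev's splitting construction. Decompose $\mathfrak h=\bigoplus\mathfrak h_\alpha$ under a Cartan subalgebra $\mathfrak h_0$. For $x\in\mathfrak h$, let $x_0$ be its component in $\mathfrak h_0$. Let $\sigma(x)$ be the semisimple part of $\operatorname{ad}x_0$, that is, the derivation acting on $\mathfrak h_\alpha$ by $\alpha(x_0)$. Then $\sigma$ is linear, and $\mathfrak t=\sigma(\mathfrak h)$ is abelian.

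Since $x-x_0\in[\mathfrak h,\mathfrak h]$, the operator $\operatorname{ad}x-\sigma(x)$ is strictly triangular in a complete flag of ideals. In particular, $\sigma$ vanishes on $[\mathfrak h,\mathfrak h]$. Let $\hat{\mathfrak h}$ be the semidirect product of $\mathfrak t$ with the Lie algebra $\mathfrak h$. Its derived algebra is $[\mathfrak h,\mathfrak h]$. It follows that $\mathfrak n=\{x-\sigma(x):x\in\mathfrak h\}$ is a nilpotent ideal of $\hat{\mathfrak h}$, and
$$\hat{\mathfrak h}=\mathfrak t\oplus\mathfrak h=\mathfrak t\oplus\mathfrak n.$$

Give $\mathfrak n$ the Baker–Campbell–Hausdorff group law. Infinitesimal automorphisms and left translations give a homomorphism $\xi$ from $\hat{\mathfrak h}$ to polynomial vector fields on $\mathfrak n$. Evaluation at $0$ is, up to sign, the projection onto $\mathfrak n$ along $\mathfrak t$. It is therefore bijective on $\mathfrak h$.

Choose a basis of $\mathfrak n$ adapted to the lower central series, with $e_i\in\mathfrak n^{w_i}\setminus\mathfrak n^{w_i+1}$. Give the $i$-th coordinate weight $w_i\ge1$, and put
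$$\mathfrak p=\Big\{\sum f_i\partial_i:\ f_i\text{ has weighted degree at most }w_i\Big\}.$$
This space is finite-dimensional. Its elements do not raise weighted degree, so it is closed under (2) with $\eta_i=\partial_i$. The same holds for the subspace $\mathfrak p_0$ of fields vanishing at $0$.

Derivations preserve the lower central series, so $\xi(\mathfrak t)\subset\mathfrak p$. The translation field of $a\in\mathfrak n$ is a linear combination of the maps $u\mapsto(\operatorname{ad}u)^ja$, so $\xi(\mathfrak n)\subset\mathfrak p$. Hence $\mathfrak p=\xi(\mathfrak h)\oplus\mathfrak p_0$. ∎

**Proof of Theorem B.** In the situation of Lemma 4.3, formula (1) reads
$$\mathfrak p=(\mathfrak h\ltimes\mathfrak p/\mathfrak h)+(\mathfrak p_0\ltimes\mathfrak p/\mathfrak p_0).$$
The left side and the last summand are affine. By Lemma 4.2 and the three-term rule, $h^*(\mathfrak h\ltimes\mathfrak p/\mathfrak h)\le9$. Lemma 4.1 gives $h^*(\mathfrak h)\le13$. This proves the theorem in positive characteristic.

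Let $\operatorname{char}k=0$. Over $\bar k$, every Lie algebra is a sum of two compatible solvable brackets (§3), so it has $h^*\le14$. An assembly involves finitely many constants. Hence there is a finite extension $K/k$ such that $h^*(\mathfrak g\otimes K)\le14$ over $K$.

Regarded over $k$, a $K$-lieon has height at most 2, by Lemma 2.2(a),(b). So $\mathfrak g\otimes K$, regarded over $k$, has $h^*\le16$. It remains to descend to $\mathfrak g$. We may assume that $e=[K:k]\ge2$.

Write $K=k[x]/(f_0)$ with $f_0$ monic, and put $f_1(x)=f_0(x+1)$. These polynomials are coprime. Choose $c\in k$ such that $\tau=(f_0/f_1)(c)\ne1$ and $(f_0/f_1)'(c)\ne0$. Then $f=f_0-\tau f_1$ has degree $e$ and has $c$ as a simple root. Thus $k[x]/(f)\cong k\times B$ for some commutative algebra $B$.

Let $P$ be the space of polynomials of degree less than $e$. There are unique bilinear products $\circ$ and $*$ on $P$ such that
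$$uv=f_0\,(u\circ v)+f_1\,(u*v)=f\,(u\circ v)+f_1\,(u*v+\tau\,u\circ v).$$
The map $u\mapsto u/f_0$ identifies $(P,\circ)$ with $k[x]/(f_1)\cong K$. The map $u\mapsto u/f_1$ identifies $(P,*)$ with $k[x]/(f_0)=K$, and identifies $(P,*+\tau\circ)$ with $k[x]/(f)$.

Tensoring with $\mathfrak g$ expresses $\mathfrak g\times(\mathfrak g\otimes B)$ as a sum of two compatible brackets isomorphic to $\mathfrak g\otimes K$. So this product has $h^*\le17$.

Write its bracket as $\alpha+\beta$ according to the two factors. The bracket $\alpha-\beta$ is isomorphic to $\alpha+\beta$, and $2\alpha=(\alpha+\beta)+(\alpha-\beta)$. Since $\alpha$ is the product of $\mathfrak g$ and an abelian algebra, $h^*(\mathfrak g)\le18$. ∎

## 5. Proof of Theorem C

All fields now have characteristic zero. For a central simple algebra $Q$, let $\mathfrak{sl}_1(Q)$ be its Lie algebra of elements of reduced trace zero. Every inner form of $\mathfrak{sl}_\ell$ arises this way, with $Q$ determined up to passing to the opposite algebra [J, Ch. X]. We use three further standard facts.

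**(F1) Rigidity.** Let $\mathfrak a$ be semisimple over a field $\kappa$. If $L$ is a Lie algebra that is free of finite rank over $\kappa[[u]]$, then every homomorphism $\mathfrak a\to L/uL$ lifts to $L$. Every $\mathfrak a\otimes\kappa[[u]]$-module $M$ that is free of finite rank over $\kappa[[u]]$ is isomorphic to $(M/uM)\otimes\kappa[[u]]$. Both statements follow by lifting order by order, using Whitehead's lemmas.

**(F2) Tits classes [T].** Consider a semisimple Lie algebra over a field $E$, and a dominant weight $\lambda$ fixed by the Galois action on the Dynkin diagram. There is a class in $\operatorname{Br}E$ that vanishes exactly when the irreducible module of highest weight $\lambda$ is defined over $E$. This class depends only on $\lambda$ modulo the root lattice. For the standard weight of a factor $\mathfrak{sl}_1(Q)$, with $Q$ central simple over $E$, it is $[Q]$.

**(F3) Faddeev's theorem [GiS, §6.4].** A class in $\operatorname{Br}K(t)$ whose residues vanish at all closed points of $\mathbb P^1_K$ comes from $\operatorname{Br}K$.

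### 5.1. Arithmetic data

**Lemma 5.1.** *For $k$ as in Theorem C, there exist:*

- *a finite Galois extension $\tilde K/k$ with group $\Gamma$, and a subgroup $H$ with fixed field $K$;*
- *a central division $K$-algebra $D$ of prime degree $\ell$;*
- *splitting fields $E_1,\dots,E_s$ of $D$ lying between $K$ and $\tilde K$;*

*such that the following hold for $X=\Gamma/H$.*

**(D1)** *For some $\varepsilon<\min(1/85,\,1/|H|)$, each nonidentity element of $\Gamma$ fixes at most $\varepsilon|X|$ points of $X$.*

**(D2)** *For some prime $q$, every nontrivial normal subgroup of $\Gamma$ contains $(\mathbb Z/q)^4$.*

**(D3)** *If $[K':K]\le2(\ell^2-1)$ and $\chi\in H^1(K',\mathbb Z/\ell)$ vanishes over every $K'E_i$, then $\chi=0$.*

*Proof.* We first choose a finite extension $k'/k$ containing the $\ell$-th roots of unity, a central division algebra $D'$ of degree $\ell$ over $k'$, and cyclic splitting fields $E'_i/k'$ of degree $\ell$. We let $M_1$ be the Galois closure over $k$ of their compositum, with group $G_1$. We also choose a prime $q\nmid|G_1|$, so that $q\neq\ell$.

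*Hilbertian case.* Some finite extension of $k$ has a Brauer class of prime order $\ell$. Take a Galois splitting field containing the $\ell$-th roots of unity, and pass to the fixed field of a Sylow $\ell$-subgroup. The class is still nonzero there, and it is split by a tower of cyclic extensions of degree $\ell$. Let $k'$ be the last field of the tower over which it is nonzero. Over $k'$ it is the class of a division symbol algebra $D'=(a,b)_\ell$.

The standard generators $y,z$ of $D'$ satisfy $(y+cz)^\ell=a+bc^\ell$ for $c\in k'$. The polynomial $Y^\ell-a-bT^\ell$ is absolutely irreducible. By Hilbertianity, we can choose $c_1,\dots,c_4\in k'$ so that the fields $E'_i=k'\big((a+bc_i^\ell)^{1/\ell}\big)$ have a compositum of degree $\ell^4$. Each of them splits $D'$. Let $q$ be any prime not dividing $|G_1|$.

*The $p$-adic case.* Take $\ell=2$ if $p$ is odd, and $\ell=7$ if $p=2$. Let $k'$ be generated over $k$ by the $\ell$-th roots of unity. Then $k'^\times/k'^{\times\ell}\cong\mathbb F_\ell^2$. Let the $E'_i$ be all $\ell+1$ cyclic extensions of degree $\ell$, and let $D'$ be a central division algebra of degree $\ell$. Every $E'_i$ splits $D'$, by local class field theory. The order of $G_1$ is $4$ for odd $p$, and divides $3\cdot7^2$ for $p=2$. So we can take $q=p$.

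*Construction of $\tilde K$.* Choose a large prime $r>\max(q^3,|G_1|)$. Let $M$ be the compositum of $M_1$ and a cyclic extension of $k$ of degree $r$. Its Galois group is $G=G_1\times C_r$. Put
$$A=\mathbb F_q[G_1]\otimes I,\qquad\Gamma=A\rtimes G,$$
where $I$ is the augmentation ideal of $\mathbb F_q[C_r]$. The module $A$ is a direct summand of $\mathbb F_q[G]$. We claim that $M/k$ embeds in a Galois extension $\tilde K/k$ with group $\Gamma$, in such a way that $M=\tilde K^A$.

Over a Hilbertian field, every finite split embedding problem with abelian kernel has a proper solution [FJ, §16.4]. This proves the claim, and also supplies the cyclic extension used above.

In the $p$-adic case, use the unramified extension of degree $r$. By the logarithm and the normal basis theorem, the principal units of $M$ modulo torsion form a lattice in $\mathbb Q_p[G]^{[k:\mathbb Q_p]}$. Since $p\nmid|G|$, it follows that $\mathbb F_p[G]$, and hence $A$, is a quotient of $M^\times/M^{\times p}$. Local class field theory gives an extension $\tilde K/M$ with group $A$ that is Galois over $k$. Its group over $k$ is $A\rtimes G$ by the Schur–Zassenhaus theorem.

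Let $H=\operatorname{Gal}(M/k')\subset G\subset\Gamma$. Its fixed field $K$ has degree $|A|$ over $k'$, which is prime to $\ell$. So $D=D'\otimes_{k'}K$ is a division algebra. Put $E_i=KE'_i$.

*(D1).* The proportion of points of $X$ fixed by an element is at most the corresponding proportion in $\Gamma/G=A$, where $\Gamma$ acts affinely. A nonzero translation has no fixed points. If the linear part is $g\ne1$, the fixed set is empty or a coset of $A^g$. A power of $g$ of prime order lies in $C_r$ or in $G_1$, and in both cases its fixed space has codimension at least $r-1$. So we can take $\varepsilon=q^{1-r}$. Since $|H|\le r|G_1|$, this is small enough for large $r$.

*(D2).* The group $G$ acts faithfully on $A$. Hence a nontrivial normal subgroup of $\Gamma$ meets $A$ in a nonzero submodule. Since $A^{C_r}=0$, the dimension of this submodule is at least the order of $q$ modulo $r$. That order is at least 4, because $r>q^3$.

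*(D3).* The Kummer classes of the $E_i$ span a subspace $Z\subset K^\times/K^{\times\ell}$. Since $[K:k']$ is prime to $\ell$, it has dimension 4 in the Hilbertian case and 2 in the $p$-adic case.

Suppose that $\chi\ne0$ vanishes over every $K'E_i$. Then the class of each $E_i$ maps to a generator of the line $\langle\chi\rangle\subset K'^\times/K'^{\times\ell}$. In the $p$-adic case this is impossible, because the map $Z\to\langle\chi\rangle$ kills one of the $\ell+1$ lines. In the Hilbertian case its kernel has dimension 3, so $[K':K]\ge\ell^3>2(\ell^2-1)$. ∎

### 5.2. The Lie algebra

Let $\mathfrak s$ be $\mathfrak{sl}_1(D)$ regarded as a Lie algebra over $k$, and put $n=\dim_k\mathfrak s$. Since $D$ is a division algebra, $\mathfrak s$ has no nonzero ad-nilpotent elements.

Identify $X$ with the set of $k$-embeddings $K\to\bar k$, and let $x_0$ be the inclusion. Then $\mathfrak s\otimes\bar k=\prod_{x\in X}\mathfrak{sl}_\ell$. Let $U_x$ be the standard module of the factor $x$, that is, the simple module of $D\otimes_{K,x}\bar k$. For $\lambda:X\to\mathbb Z_{>0}$, define the irreducible module
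$$V_\lambda=\bigotimes_{x\in X}\operatorname{Sym}^{\lambda(x)}U_x.$$
We identify $\lambda$ with the highest weight of $V_\lambda$.

Put $E_0=\tilde K$ and $H_i=\operatorname{Gal}(\tilde K/E_i)$. For $0\le i\le s$, choose $\lambda_i:X\to\mathbb Z_{>0}$ such that:

- the level sets of $\lambda_i$ are exactly the $H_i$-orbits;
- $\lambda_i(x_0)\equiv1\pmod\ell$, and $\lambda_i(x)\equiv0\pmod\ell$ for $x\ne x_0$;
- the sums $\sum_x\lambda_i(x)$ are distinct for distinct $i$.

By (D1), some point of $X$ has trivial stabilizer in $H$. An element of $\Gamma$ fixing $\lambda_i$ fixes $x_0$ and preserves the $H_i$-orbit of that point. So the stabilizer of $\lambda_i$ is exactly $H_i$.

Put $\Lambda=\bigcup_i\Gamma\lambda_i$. Then
$$\text{the stabilizer of }\Lambda\text{ in the automorphism group of the Dynkin diagram is }\Gamma.\tag{3}$$
Indeed, each weight in $\Lambda$ is a positive multiple of the first fundamental weight on every component. So an automorphism preserving $\Lambda$ reverses no component and is just a permutation of $X$. It sends $\lambda_0$ into $\Gamma\lambda_0$, and $\lambda_0$ is injective, so it belongs to $\Gamma$.

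Since $E_i$ splits $D$, fact (F2) shows that $V_{\lambda_i}$ has a form $W_i$ over $E_i$. Regard these forms as $\mathfrak s$-modules over $k$, and put
$$W=\bigoplus_{i=0}^sW_i,\qquad\mathfrak g=\mathfrak s\ltimes W.$$
The module $W\otimes\bar k=\bigoplus_{\lambda\in\Lambda}V_\lambda$ is multiplicity-free. The algebra $\mathfrak g$ is perfect, and its dimension can be made arbitrarily large by increasing the $\lambda_i$.

**Lemma 5.2.** *Let $E\supset k$ be a field. Suppose that a Lie algebra over $E$ contains $\mathfrak s_E$ and is isomorphic to $\mathfrak s_E\oplus W_E$ as an $\mathfrak s_E$-module. Then it is isomorphic to $\mathfrak g_E$.*

*Proof.* We must show that $[W,W]=0$, and we may extend scalars to $\bar E$. The weight lattice modulo the root lattice is $(\mathbb Z/\ell)^X$. Each constituent of $W$ has a standard basis vector $e_x$ as its class. Since $e_x+e_y\ne e_z$, we have $[W,W]\subset\mathfrak s$. For odd $\ell$ we also have $e_x+e_y\ne0$, so $[W,W]=0$.

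Let $\ell=2$. Each $V_\lambda$ has exactly one odd tensor factor, so it is symplectic. As $W$ is multiplicity-free, it has no nonzero invariant symmetric form. The Killing form therefore vanishes on $W\times W$. It also vanishes on $W\times\mathfrak s$, and it is nondegenerate on $\mathfrak s$. So $W$ is its kernel and is an ideal. Hence $[W,W]\subset W\cap\mathfrak s=0$. ∎

**Lemma 5.3.** *Every proper $k$-subalgebra of $\mathfrak s$ has dimension at most $n/2$. Any two subalgebras of dimension $n/2$ have nonzero intersection.*

*Proof.* First consider a $K$-subalgebra of $\mathfrak{sl}_1(D)$. If it is solvable, its derived algebra consists of nilpotent elements and so is zero. The subalgebra then lies in a maximal subfield, and its $K$-dimension is at most $\ell-1<(\ell^2-1)/2$.

If it is not solvable, it contains the Lie algebra of a nontrivial semisimple subgroup of $SL_1(D)$. Every maximal torus of $SL_1(D)$ is the norm-one torus of a field extension of prime degree $\ell$. The Galois action on its rational character space contains an $\ell$-cycle and is therefore irreducible. So the semisimple subgroup has full rank $\ell-1$. A root subsystem of full rank in $A_{\ell-1}$ is the whole system. Hence the subalgebra is $\mathfrak{sl}_1(D)$.

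Now let $\mathfrak a$ be a proper $k$-subalgebra of dimension at least $n/2$. By the above, $K\mathfrak a=\mathfrak s$. So $\mathfrak a\otimes\bar k$ projects onto every factor of $\prod_X\mathfrak{sl}_\ell$. By Goursat's lemma, it is a product of diagonally embedded copies of $\mathfrak{sl}_\ell$, indexed by the blocks of a partition of $X$. Galois transitivity forces the blocks to have a common size $b\ge2$. Thus $\dim\mathfrak a=n/b$, and $b=2$.

Two such subalgebras give two perfect matchings of $X$, with an isomorphism of factors along each edge. The union of the matchings is a union of cycles, possibly of length two. Composing the isomorphisms around one cycle gives an automorphism of $\mathfrak{sl}_\ell(\bar k)$. Every automorphism of a nonzero semisimple Lie algebra in characteristic zero has a nonzero fixed vector [BM]. Transport such a vector around the cycle and put zero in the other factors. This gives a nonzero element of the intersection over $\bar k$, so the intersection over $k$ is nonzero. ∎

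### 5.3. Pencils through $\mathfrak g$

**Proposition 5.4.** *Let $\mu_1,\mu_2$ be compatible Lie brackets on $V$ with $\mu_1+\mu_2\cong\mathfrak g$. Then $a\mu_1+b\mu_2\cong\mathfrak g$ for all but at most one point $(a:b)\in\mathbb P^1(k)$.*

*Proof.* The pencil makes $\mathcal L=V\otimes\mathcal O(-1)$ a sheaf of Lie algebras on $\mathbb P^1_k$. Its fibre at $(a:b)$ is isomorphic to $a\mu_1+b\mu_2$, and $H^1(\mathcal L)=0$. Let $t$ be a coordinate vanishing at $(1:1)$, and let $\mathfrak G$ be the generic fibre over $k(t)$. By (F1) and Lemma 5.2,
$$\mathfrak G\otimes_{k(t)}k((t))\cong\mathfrak g\otimes_kk((t)).\tag{4}$$

Hence the radical $\mathfrak R$ of $\mathfrak G$ is abelian, and $\mathfrak S=\mathfrak G/\mathfrak R$ is simple. Let $\mathcal S$ be the image of $\mathcal L$ in $\mathfrak S$. It is a locally free sheaf of Lie algebras. As a quotient of $\mathcal L$, it satisfies $H^1(\mathcal S)=0$.

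Embed $\overline{k(t)}$ in $\overline{k((t))}$. The isomorphism (4) identifies the Dynkin diagrams of $\mathfrak S$ and $\mathfrak s$, and identifies the highest weights of $\mathfrak R$ with $\Lambda$. By (3), the Galois action on this diagram is a homomorphism
$$\varphi:\operatorname{Gal}\big(\overline{k(t)}/k(t)\big)\to\Gamma.$$
On the Galois group of $k((t))$, it is given by restriction to $\tilde K$. In particular, $\varphi$ is surjective.

Let $F$ be the fixed field of $\varphi^{-1}(H)$. Since $\Gamma$ reverses no component, $\mathfrak S=\mathfrak{sl}_1(Q)$ for a central simple $F$-algebra $Q$ of degree $\ell$. Choose between $Q$ and its opposite so that its standard modules correspond to the $U_x$. Then (4) gives
$$Q\otimes_FK((t))\cong D\otimes_KK((t)).\tag{5}$$

**Step 1: $F=K(t)$.**

Let $\pi:C\to\mathbb P^1_k$ be the smooth projective curve with function field $F$, and let $g_C$ be its genus. Let $\mathcal E$ be the $\mathcal O_C$-module generated by $\mathcal S$ inside $\mathfrak S$. It is a locally free sheaf of Lie algebras of rank $d=\ell^2-1$. The quotient $\pi_*\mathcal E/\mathcal S$ is torsion, so $H^1(\mathcal E)=0$.

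The discriminant of the Killing form of $\mathcal E$ defines an effective divisor $\Delta$ of degree $-2\deg\mathcal E$. Riemann–Roch, applied over the constant field of $C$, gives $\deg\mathcal E+d(1-g_C)\ge0$. Therefore
$$0\le\deg\Delta\le2d(1-g_C).\tag{6}$$
In particular, $g_C\le1$.

Let $N$ be the image under $\varphi$ of the Galois group of $\bar k(t)$. It is normal in $\Gamma$, and it is the group of a connected Galois cover $Y\to\mathbb P^1_{\bar k}$. Let $\sigma_j\in N$ be inertia generators over the branch points, of orders $e_j$. By (D1) and Burnside's formula, $\sigma_j$ has at most $|X|\big(1+(e_j-1)\varepsilon\big)/e_j$ cycles on $X$.

The cover $C\otimes_k\bar k\to\mathbb P^1_{\bar k}$ corresponds to the $N$-set $X$, and each of its components has genus at most one. Summing the Riemann–Hurwitz formula over these components gives
$$(1-\varepsilon)\sum_j\Big(1-\frac1{e_j}\Big)\le2.$$
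Since $\varepsilon<1/85$, the sum is less than $2+1/42$. By Hurwitz's classical inequality, a sum of this form that exceeds $2$ is at least $2+1/42$. So the sum is at most $2$, and $Y$ has genus at most one.

A curve of genus at most one in characteristic zero has no faithful action of $(\mathbb Z/q)^4$. Indeed, a finite abelian subgroup of $PGL_2$ needs at most two generators, and a finite automorphism group in genus one is an extension of a cyclic group by a two-generated group of translations. By (D2), $N=1$.

Thus $\varphi$ factors through $\operatorname{Gal}(\bar k/k)$ and is restriction to $\tilde K$. Consequently $F=K(t)$ and $C=\mathbb P^1_K$.

**Step 2: $\mathfrak S\cong\mathfrak s\otimes k(t)$ and $\mathfrak R\cong W\otimes k(t)$.**

The weight $\lambda_i$ occurs once in $\mathfrak R$ and is Galois-invariant over $E_i(t)$. Its isotypic component is therefore defined over $E_i(t)$. By (F2), $E_i(t)$ splits $Q$.

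Let $P$ be a closed point of $\mathbb P^1_K$, with residue field $\kappa$. Let $\chi\in H^1(\kappa,\mathbb Z/\ell)$ be the residue of $[Q]$ at $P$. The extensions $E_i(t)/K(t)$ are unramified, so $\chi$ vanishes over every $\kappa E_i$.

If $P$ lies in the support of $\Delta$, then $[\kappa:K]\le2d$ by (6). So $\chi=0$ by (D3).

Otherwise, the fibre $\mathfrak a$ of $\mathcal E$ at $P$ is semisimple. By (F1), the completed stalk is $\mathfrak a\otimes\kappa[[u]]$. The algebra $\mathfrak a$ has inner type, because it has inner type over $\kappa((u))$ and $\kappa$ is algebraically closed in that field. Hence $\mathfrak a=\mathfrak{sl}_1(Q_0)$ for some $Q_0$. The class of $Q$ over $\kappa((u))$ is then $\pm[Q_0]$, and again $\chi=0$.

By (F3), the class $[Q]$ comes from $\operatorname{Br}K$. Since $\operatorname{Br}K\to\operatorname{Br}K((t))$ is injective, (5) gives $Q\cong D\otimes_KK(t)$. We obtain an isomorphism $\mathfrak S\cong\mathfrak s\otimes k(t)$ that respects the modules $U_x$. Under it, $\mathfrak R$ and $W\otimes k(t)$ have the same highest weights. They are isomorphic by the Noether–Deuring theorem.

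**Step 3: at most one rational fibre differs from $\mathfrak g$.**

Let $P\in\mathbb P^1(k)$ have local parameter $u$. By Step 2, the completed stalk $\hat{\mathcal S}_P$ is a lattice in $\mathfrak s((u))$ that is closed under the bracket. We claim that
$$\hat{\mathcal S}_P\subset\mathfrak s[[u]].$$
Suppose that it contains $y=u^{-j}y_0+\cdots$, with $j>0$ and $y_0\ne0$. Since $\operatorname{ad}y$ preserves a lattice, its characteristic polynomial has coefficients in $k[[u]]$. It follows that $\operatorname{ad}y_0$ is nilpotent, which is impossible.

Put $c_P=\dim_k\big(\mathfrak s[[u]]/\hat{\mathcal S}_P\big)$. If $c_P=0$, then $\hat{\mathcal L}_P$ is an extension of $\mathfrak s[[u]]$ by an abelian ideal, which is an $\mathfrak s$-stable lattice in $W((u))$. By (F1), the reduction of this lattice is isomorphic to $W$. By Levi's theorem, the fibre of $\mathcal L$ at $P$ is isomorphic to $\mathfrak g$.

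If $c_P>0$, the image $\mathfrak a_P$ of $\hat{\mathcal S}_P$ in $\mathfrak s$ is a proper subalgebra, by Nakayama's lemma. Lemma 5.3 gives
$$c_P\ge\operatorname{codim}\mathfrak a_P\ge n/2.\tag{7}$$

Suppose that this happens at two rational points $P$ and $P'$. Enlarge $\mathcal S$ to a sheaf of Lie algebras $\mathcal T$ by replacing its completed stalks at these two points with $\mathfrak s[[u]]$. Since $H^1(\mathcal S)=0$,
$$\dim H^0(\mathcal T)=\dim H^0(\mathcal S)+c_P+c_{P'}.\tag{8}$$

For a global section $y$ of $\mathcal T$, the characteristic polynomial of $\operatorname{ad}y$ has constant coefficients. If $y$ vanishes at $P$ or at $P'$, it is therefore ad-nilpotent at the generic point. As $D\otimes_KK(t)$ is a division algebra, this forces $y=0$. So evaluation at either point embeds the Lie algebra $H^0(\mathcal T)$ in $\mathfrak s$, and $\dim H^0(\mathcal T)\le n$.

Comparing with (7) and (8), we find that $H^0(\mathcal S)=0$, that both evaluations are isomorphisms, and that equality holds throughout (7) at both points. In particular, $\hat{\mathcal S}_P$ is the full inverse image of $\mathfrak a_P$ in $\mathfrak s[[u]]$, and likewise at $P'$.

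The inverse images of $\mathfrak a_P$ and $\mathfrak a_{P'}$ in $H^0(\mathcal T)\cong\mathfrak s$ are thus subalgebras of dimension $n/2$ whose intersection is $H^0(\mathcal S)=0$. This contradicts Lemma 5.3. ∎

**Proof of Theorem C.** Suppose that $\mathfrak g=\mu_1+\dots+\mu_j$ with pairwise compatible summands. By Proposition 5.4, either $\mu_1$ or $\mu_2+\dots+\mu_j$ is isomorphic to $\mathfrak g$. By induction on $j$, some $\mu_i$ is isomorphic to $\mathfrak g$. Every finite disassembly of $\mathfrak g$ therefore has a final term isomorphic to $\mathfrak g$. Since $\mathfrak g$ is neither abelian nor a lieon, $h(\mathfrak g)=\infty$. ∎
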